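\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On coarse thresholds of random geometric graphs in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study thresholds of increasing properties of the random geometric graph with $n$ vertices and edge density $p$ on the sphere of dimension $d=d(n)\geq 3$. For the binomial random graph, Friedgut's theorem says that a coarse threshold is caused by subgraphs of bounded size and lies at a rational power of $n$. We prove a geometric structure theorem whose constants do not depend on the dimension: a property whose probability grows slowly with $p$ is essentially decided by a bounded number of rare configurations, each consisting of a bounded number of points.

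We then show that the location of coarse thresholds changes around $d=\log n$. When $d\ll\log n$ they occur only at $p=n^{-1-1/j+o(1)}$ with $j$ an integer, and when $d\gg\log n$ only at $p=n^{-\alpha+o(1)}$ with $\alpha$ rational. When $d$ is proportional to $\log n$, the property of having diameter at most two has a coarse threshold, and its exponent can be any real number in $(0,1/2)$. Finally, configurations cannot be replaced by subgraphs: Friedgut's theorem in its original form is false when $d$ is proportional to $\log n$ and whenever $\log n\ll d\ll\log^2 n$.
\end{abstract}

\maketitle

\section{Introduction}

Random geometric graphs go back to the work of Gilbert~\cite{Gil} in 1961. Their vertices are random points of a metric space, and two points are adjacent when they are close. The theory in a space of fixed dimension is the subject of Penrose's book~\cite{Pen}. More recently, following Devroye, Gy\"orgy, Lugosi and Udina~\cite{DGLU} and Bubeck, Ding, Eldan and R\'acz~\cite{BDER}, much attention has been paid to spheres whose dimension grows with the number of points. In logarithmic dimension, for instance, these graphs give rise to sparse two-dimensional expanders~\cite{LMSY}.

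For the binomial random graph $G(n,p)$ there is a general theory of thresholds. Bollob\'as and Thomason~\cite{BT} showed that every increasing property has one. Friedgut~\cite{Fri} showed that a graph property with a coarse threshold is close to the property of containing a member of a bounded list of graphs. He deduced that coarse thresholds occur only at rational powers of $n$. Bourgain~\cite{Bou} and Hatami~\cite{Hat} obtained structure theorems for general product spaces. All these results reach thresholds through the Margulis--Russo formula, which requires independent edges.

Which properties of a random geometric graph have sharp thresholds? For spheres of growing dimension this question was raised by Perkins~\cite{Per}; see also~\cite[Section 1.3]{BB}. Narayanan~\cite[Question 6.2]{Nar} has also asked for a geometric counterpart of Friedgut's theorem. We give such a counterpart on the sphere, for all edge densities and all dimensions $d\geq3$ at once.

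\subsection{Random geometric graphs on a sphere}

Let $\Sp=\Sp^d$ be the unit sphere of $\mathbb{R}^{d+1}$, with its geodesic distance and its uniform probability measure $\sigma$. We always assume that $d\geq 3$. Let $x_1,\dots,x_n$ be independent points with distribution $\sigma$, and write $x_S=(x_i)_{i\in S}$ for $S\subseteq[n]$. The graph $G_\theta$ on $[n]$ contains the edge $ij$ when $\dist(x_i,x_j)\leq\theta$. Let $F(\theta)$ be the measure of a cap of radius $\theta$. If $F(\theta)=p$, we also write $G(n,d,p)$ for $G_\theta$.

A \emph{property} $\A$ is a family of graphs on $[n]$ that is closed under isomorphism and under the addition of edges, contains the complete graph and does not contain the empty graph. We set
$$\mu(p)=\Pr[G(n,d,p)\in\A],$$
with $\mu(p)=1$ for $p>1$, and choose $p_c$ so that $\mu(p_c)=1/2$. In asymptotic statements, $d$, $p$ and $\A$ depend on $n$, which runs through an arbitrary infinite set. We write a.a.s.\ for ``with probability tending to $1$''.

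The threshold is \emph{sharp} if $\mu((1-\eps)p_c)\to0$ and $\mu((1+\eps)p_c)\to1$ for every $\eps\in(0,1)$. We say that $\A$ has a \emph{coarse threshold at $p$} if there is a constant $\eps>0$ such that, for large $n$,
\begin{equation}\label{eq:coarse}
\eps\leq\mu(p)\leq\mu((1+\eps)p)\leq1-\eps.
\end{equation}
If the threshold is not sharp, then along a subsequence it is coarse at some $p=\Theta(p_c)$.

The following events take over the role that small subgraphs play in $G(n,p)$.

\begin{definition}
An event is \emph{$(k,M)$-local} if it has the form
$$\Big\{\sum_{S\subseteq[n],\ |S|\leq k}h_{|S|}(x_S)\geq \frac12\Big\},$$
where each $h_j:\Sp\times\dots\times\Sp\to\mathbb{R}$ is invariant under permutations of its $j$ arguments and under isometries of $\Sp$, and the expected number of sets $S$ with $h_{|S|}(x_S)\neq0$ is at most $M$.
\end{definition}

Such an event is decided by the shapes of at most $M$ configurations on average, each with at most $k$ points. It is a symmetric instance of the pseudo-juntas of Hatami~\cite{Hat}.

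\subsection{Results}

Our first theorem is the structure theorem. Its constants depend neither on the dimension nor on the density.

\begin{theorem}\label{thm:structure}
For all $\delta,\eps\in(0,1)$ there are $k$, $M$ and $n_0$ such that the following holds. For every $n\geq n_0$, $d\geq3$, $0<p\leq 1/(1+\delta)$ and every property $\A$, there is a $(k,M)$-local event $\mathcal{E}$ with
$$\Pr\big[\{G(n,d,p)\in\A\}\,\triangle\,\mathcal{E}\big]\leq\mu((1+\delta)p)-\mu(p)+\eps.$$
\end{theorem}

If \eqref{eq:coarse} holds, then by the pigeonhole principle $\mu((1+\delta)q)-\mu(q)=O(\delta/\eps)$ for some $q\in[p,(1+\eps)p]$. So a property with a coarse threshold is arbitrarily close to a local event at a density where its probability is far from $0$ and $1$. We also obtain a statement in the style of Bourgain.

\begin{theorem}\label{thm:booster}
For every $\eps>0$ there are $k$, $n_0$ and $c>0$ such that the following holds. If $n\geq n_0$, $d\geq3$ and \eqref{eq:coarse} holds, then for some $q\in[p,(1+\eps)p]$, with probability at least $c$ there is a set $S$ of at most $k$ vertices with
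$$\big|\Pr[G(n,d,q)\in\A\mid x_S]-\mu(q)\big|\geq c.$$
\end{theorem}

The next theorem locates coarse thresholds in low and in high dimension.

\begin{theorem}\label{thm:exponents}
Suppose that $\A$ has a coarse threshold at $p=n^{-\alpha+o(1)}$. Then $\alpha>0$, and moreover:
\begin{enumerate}
\item[1.] if $d/\log n\to0$, then $\alpha=1+1/j$ for a positive integer $j$;
\item[2.] if $d/\log n\to\infty$, then $\alpha$ is rational.
\end{enumerate}
In particular, the threshold is sharp whenever $p_c=n^{-o(1)}$, and also whenever $d=o(\log n)$ and $np_c\geq n^{-o(1)}$.
\end{theorem}

Between these two regimes, irrational exponents do occur. For $\rho>0$ let
$$\alpha(\rho)=-\frac{\rho}{2}\log\Big(1-\frac12\big(1-e^{-2/\rho}\big)\big(1-\sqrt{1-e^{-4/\rho}}\,\big)\Big).$$
This function is continuous, tends to $0$ as $\rho\to0$ and tends to $1/2$ as $\rho\to\infty$. Hence it takes every value in $(0,1/2)$.

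\begin{theorem}\label{thm:diameter}
Let $d/\log n\to\rho\in(0,\infty)$ and let $\A$ be the property of having diameter at most two. There are $\eps>0$ and $p=n^{-\alpha(\rho)+o(1)}$ for which \eqref{eq:coarse} holds. Furthermore, for every fixed $k$, all large $n$ and all $q\in[p,(1+\eps)p]$:
\begin{enumerate}
\item[1.] for every family $\mathcal{H}$ of graphs with at most $k$ vertices, the events $\{G(n,d,q)\in\A\}$ and $\{G(n,d,q)\text{ contains a member of }\mathcal{H}\}$ differ with probability at least $\eps$;
\item[2.] $\Pr[G(n,d,q)\in\A\mid x_1,\dots,x_k]\leq\mu(q)+o(1)$, uniformly in $x_1,\dots,x_k$.
\end{enumerate}
\end{theorem}

Thus the absolute value in Theorem~\ref{thm:booster} is necessary. Our last theorem shows that small subgraphs still fail to explain coarse thresholds well inside the high-dimensional regime, although the exponents there are rational.

\begin{theorem}\label{thm:window}
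Suppose that $d/\log n\to\infty$ and $d/\log^2n\to0$. There is a property with a coarse threshold at some $p=n^{-2/5+o(1)}$ such that, for every fixed graph $H$ and every $q=\Theta(p)$,
$$\min\big\{\Pr[H\subseteq G(n,d,q)],\ \Pr[H\not\subseteq G(n,d,q)]\big\}\to0.$$
\end{theorem}

\subsection{Fixed dimension vs growing dimension}

Most general results on thresholds of geometric graphs concern a fixed space. McColm~\cite{McC} proved the existence of thresholds on an interval, and Narayanan~\cite{Nar} proved it for spaces that satisfy an expansion condition. Goel, Rai and Krishnamachari~\cite{GRK} bounded the additive width of every threshold in the cube. Bradonji\'c and Perkins~\cite{BP} applied Bourgain's theorem to properties that are also monotone in the vertex set, and conjectured a version for properties that are monotone only in the edges.

In growing dimension, the strongest general result that we know of is due to Bangachev and Bresler~\cite{BB}. They showed that a sharp threshold of $G(n,p)$ at $p=\Omega(1/n)$ carries over to the sphere when $d\gg\max\{np\log^4n,\log^5n\}$. Their proof places the geometric graph between two binomial random graphs, and they showed that such a comparison requires $d$ to be at least $np$, up to logarithmic factors. Our proofs involve no comparison with $G(n,p)$, and there is no condition that links $d$ and $p$.

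\subsection{Outline}

We start from an observation that also underlies~\cite{GRK}: the radius at which a property appears changes by at most $2r$ if every point moves by at most $r$. In Section~\ref{sec:prelim} we use it to replace the property by a Lipschitz function. The main step is in Section~\ref{sec:structure}. There we combine exchangeability with the isoperimetric inequality to control the effect of resampling one point. This takes the place of the Margulis--Russo formula, and it allows us to run Bourgain's argument and prove Theorems~\ref{thm:structure} and~\ref{thm:booster}. Theorem~\ref{thm:exponents} is proved in Section~\ref{sec:location}, and Theorems~\ref{thm:diameter} and~\ref{thm:window} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute in this section. Later they may depend on parameters that have been declared fixed, but never on $n$ or $d$. We write $a\asymp b$ if $cb\leq a\leq Cb$.

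\subsection{Caps and isoperimetry}

We have $F'(\theta)=c_d\sin^{d-1}\theta$ with $c_d\asymp\sqrt d$. Setting $F=1$ beyond $\pi$, it follows that
\begin{equation}\label{eq:doubling}
F(\Lambda\theta)\leq\Lambda^dF(\theta)\qquad\text{for }\Lambda\geq1.
\end{equation}
Define $\kappa$ on $(0,1]$ by $\kappa(F(\theta))=F'(\theta)/F(\theta)$. As $F'$ is log-concave, so is $F$, and therefore $\kappa$ is non-increasing.

\begin{lemma}\label{lem:caps}
If $0<\theta\leq\pi/2$ and $s=F(\theta)$, then
$$s\asymp\frac{\sin^d\theta}{\sin\theta+\sqrt d\cos\theta}\qquad\text{and}\qquad\kappa(s)\asymp d\cot\theta+\sqrt d\asymp d\sqrt{s^{-2/d}-1}.$$
Consequently, for $0<s'\leq s\leq1/2$,
\begin{equation}\label{eq:ratio}
c\max\Big\{\Big(\frac{s}{s'}\Big)^{2/d},\frac{\log s'}{\log s}\Big\}\leq\frac{\kappa(s')^2}{\kappa(s)^2}\leq C\Big(\frac{s}{s'}\Big)^{2/d}\,\frac{\log s'}{\log s}.
\end{equation}
\end{lemma}

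\begin{proof}
We have $F(\theta)\leq c_d\sin^d\theta/(d\cos\theta)$, so $\kappa(s)\geq d\cot\theta$. Also $\kappa(s)\geq\kappa(1/2)=2c_d$. For the upper bound, let $h=1/(2d\cot\theta+2\sqrt d)$. If $0\leq u\leq h$, then
$$\frac{\sin(\theta-u)}{\sin\theta}\geq1-\frac{u^2}{2}-u\cot\theta\geq1-\frac{5}{8d}.$$
Hence $F(\theta)\geq\frac38hF'(\theta)$. This proves that $\kappa(s)\asymp d\cot\theta+\sqrt d$, and the estimate for $s=F'(\theta)/\kappa(s)$ follows.

That estimate gives $s^{-2/d}=(1+\cot^2\theta)e^{E}$ with $-C/d\leq E\leq\cos^2\theta+C/d$. Since also $s^{-2/d}-1\geq2^{2/d}-1\geq1/d$, we get $s^{-2/d}-1\asymp\cot^2\theta+1/d$. Finally, \eqref{eq:ratio} holds because for $y\geq x>0$ the ratio $(e^y-1)/(e^x-1)$ lies between $\max\{e^{y-x},y/x\}$ and $e^{y-x}y/x$.
\end{proof}

L\'evy's isoperimetric inequality states that caps have the smallest perimeter among the subsets of $\Sp$ of a given measure (see~\cite{BZ}). By the coarea formula, every Lipschitz function $w$ on $\Sp$ therefore satisfies
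\begin{equation}\label{eq:coarea}
\int|\nabla w|\,d\sigma\geq\int_{\mathbb{R}}s(h)\kappa(s(h))\,dh,\qquad s(h)=\min\{\sigma(w>h),\sigma(w\leq h)\},
\end{equation}
where the integrand is $0$ if $s(h)=0$. In particular,
\begin{equation}\label{eq:cheeger}
\int|\nabla w|\,d\sigma\geq\kappa(s)\int w\,d\sigma\qquad\text{if }w\geq0\text{ and }\sigma(w>0)\leq s\leq1/2.
\end{equation}

\begin{lemma}\label{lem:smallset}
If $w$ is Lipschitz on $\Sp$, $\sigma(Z)\leq s$ and $0<s'\leq1/2$, then
$$\int_Zw^2\,d\sigma\leq\frac{2s}{s'}\|w\|_2^2+\frac{8}{\kappa(s')^2}\|\nabla w\|_2^2.$$
\end{lemma}

\begin{proof}
Let $t=\|w\|_2/\sqrt{s'}$ and $z=(|w|-t)_+$, so that $\sigma(z>0)\leq s'$. Applying \eqref{eq:cheeger} to $z^2$ gives $\kappa(s')\|z\|_2^2\leq2\|z\|_2\|\nabla w\|_2$. Now integrate $w^2\leq2t^2+2z^2$ over $Z$.
\end{proof}

\subsection{The Efron--Stein decomposition}

Let $\Ex_i$ denote integration over $x_i$. A bounded function $f$ of $x_1,\dots,x_n$ has the orthogonal decomposition $f=\sum_{S\subseteq[n]}f_S$, where
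$$f_S=\prod_{i\in S}(I-\Ex_i)\prod_{i\notin S}\Ex_i\,f=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\Ex[f\mid x_T].$$
We use Bourgain's square function inequality~\cite{Bou}: for $k\geq1$ and $q\in\{4/3,4\}$,
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_{|S|\leq k}f_S^2\Big)^{1/2}\Big\|_q\leq C^k\|f\|_q.
\end{equation}
It follows from the randomization/symmetrization theorem of~\cite[Section 10.4]{OD} together with hypercontractivity on the discrete cube. The constant does not depend on the probability space, so the inequality passes from finite spaces to $\Sp$ by approximation.

\subsection{Smoothing a property}

We call a function $g$ of $x_1,\dots,x_n$ \emph{$B$-Lipschitz} if $|g(x)-g(y)|\leq B\max_i\dist(x_i,y_i)$. Writing $\nabla_i$ for the gradient in $x_i$, we then have $\sum_i|\nabla_ig|\leq B$ almost everywhere.

The radius at which $\A$ appears is
$$\Theta=\min_{H\in\A}\max_{ij\in E(H)}\dist(x_i,x_j),$$
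and it is $2$-Lipschitz. For $p=F(\theta)<p'=F(\theta')$, we define the \emph{ramp} of $\A$ on $[p,p']$ to be
\begin{equation}\label{eq:ramp}
g=\frac{1}{\theta'-\theta}\int_\theta^{\theta'}\one\{G_\vartheta\in\A\}\,d\vartheta=\min\Big\{1,\frac{(\theta'-\Theta)_+}{\theta'-\theta}\Big\}.
\end{equation}
It takes values in $[0,1]$ and is invariant under permutations of the points and under isometries. Since $\log(p'/p)\leq\kappa(p)(\theta'-\theta)$, it is $B$-Lipschitz with
\begin{equation}\label{eq:B}
B=\frac{2\kappa(p)}{\log(p'/p)}.
\end{equation}
Moreover, $g=1$ if $G_\theta\in\A$ and $g=0$ if $G_{\theta'}\notin\A$. Hence
\begin{equation}\label{eq:var}
\Var(g)\geq\mu(p)(1-\mu(p')).
\end{equation}

\section{The structure of coarse thresholds}\label{sec:structure}

Bourgain's argument needs a bound on the total influence $\sum_i\|g-\Ex_ig\|_1$. We shall see that the following weaker information is enough.

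\begin{definition}
A \emph{$(\gamma,V)$-splitting} of $g$ consists of functions $u_i,v_i$, $i\in[n]$, with $g-\Ex_ig=u_i+v_i$, $\Ex_iu_i=\Ex_iv_i=0$, $|v_i|\leq1$ and
$$\sum_{i}\sum_{S\ni i}\frac{\|(u_i)_S\|_2^2}{|S|}\leq\gamma,\qquad\sum_i\|v_i\|_1\leq V.$$
\end{definition}

For $i\in S$ we have $g_S=(u_i)_S+(v_i)_S$. So a splitting gives, for every integer $k\geq0$,
\begin{equation}\label{eq:tail}
\sum_{|S|>k}\|g_S\|_2^2=\sum_i\sum_{S\ni i,\ |S|>k}\frac{\|g_S\|_2^2}{|S|}\leq2\gamma+\frac{2V}{k+1}.
\end{equation}

\subsection{Resampling one point}

\begin{lemma}\label{lem:split}
Let $g$ be a permutation-invariant function with values in $[0,1]$ that is $B$-Lipschitz, where $B=b\,\kappa(1/n)$. For every $1\leq t\leq n/2$, it has a $(Cb^2t^{-1/4},Cb\sqrt t)$-splitting, where $C$ is absolute.
\end{lemma}

\begin{proof}
Put $a_i=|\nabla_ig|$ and $\varphi=\Ex_1a_1$. By symmetry, $\Ex\varphi\leq B/n$. The key point is that $\varphi$ is also of order $B/n$ in a weak quadratic sense.

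\begin{claim}\label{clm:exch}
We have $\sum_{U}\|\varphi_U\|_2^2/(|U|+1)\leq18B^2/n^2$.
\end{claim}

Let us first deduce the lemma. We define $u_1$ and $v_1$; the other functions are obtained by permuting the points. Fix $x_2,\dots,x_n$, let $w(y)=g(y,x_2,\dots,x_n)$, and let $s(h)$ be as in \eqref{eq:coarea}. Then
$$w-\int w\,d\sigma=\int_0^1\big(\one\{w>h\}-\sigma(w>h)\big)\,dh.$$
Let $u_1$ be the part of this integral where $s(h)>t/n$, and let $v_1$ be the rest. Both have mean zero in $x_1$, and $|v_1|\leq1$. The integrand has norm at most $\sqrt{s(h)}$ in $L^2(\sigma)$ and at most $2s(h)$ in $L^1(\sigma)$. Hence \eqref{eq:coarea} yields
\begin{equation}\label{eq:fibre}
\|u_1\|_{L^2(\sigma)}\leq\beta\varphi,\qquad\|v_1\|_{L^1(\sigma)}\leq\frac{2\varphi}{\kappa(t/n)},\qquad\text{where }\beta^2=\sup_{t/n\leq s\leq1/2}\frac{1}{s\,\kappa(s)^2}.
\end{equation}
As $d\geq3$, inequality \eqref{eq:ratio} shows that
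$$\frac{\kappa(1/n)^2}{\kappa(r/n)^2}\leq Cr^{2/3}(1+\log_2r)\leq Cr^{3/4}\qquad\text{for }1\leq r\leq n/2.$$
It follows that $\sum_i\|v_i\|_1\leq2B/\kappa(t/n)\leq Cb\sqrt t$ and that $\beta^2\kappa(1/n)^2\leq Cnt^{-1/4}$.

Let $T_r$ be the Markov operator that keeps each of $x_2,\dots,x_n$ with probability $\sqrt r$ and resamples it otherwise, independently. It multiplies the component indexed by $S$ by $r^{|S\setminus\{1\}|/2}$. By \eqref{eq:fibre} and Minkowski's inequality, $\|T_ru_1\|_{L^2(\sigma)}\leq\beta T_r\varphi$ for all $x_2,\dots,x_n$. Therefore
$$\sum_{S\ni1}\frac{\|(u_1)_S\|_2^2}{|S|}=\int_0^1\|T_ru_1\|_2^2\,dr\leq\beta^2\int_0^1\|T_r\varphi\|_2^2\,dr=\beta^2\sum_U\frac{\|\varphi_U\|_2^2}{|U|+1}.$$
By the claim, $n$ times this is at most $18\beta^2B^2/n\leq Cb^2t^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:exch}]
Let $\psi=\sum_ja_j$. Then $\|\psi\|_2^2\leq B^2$ and $\sum_j\|a_j\|_2^2\leq B^2$. Only sets $U\subseteq\{2,\dots,n\}$ contribute to the sum. For such a set, symmetry gives $(a_j)_U=\varphi_U$ for every $j\notin U$. Thus
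$$(n-|U|)\,\varphi_U=\psi_U-\sum_{j\in U}(a_j)_U,$$
and so
$$\frac{(n-|U|)^2}{|U|+1}\|\varphi_U\|_2^2\leq2\|\psi_U\|_2^2+2\sum_{j}\|(a_j)_U\|_2^2.$$
The right-hand sides add up to at most $4B^2$. Hence the sets with $|U|\leq n/2$ contribute at most $16B^2/n^2$. The others contribute at most $(2/n)\|a_1\|_2^2\leq2B^2/n^2$.
\end{proof}

We record a consequence that will be needed in Section~\ref{sec:examples}.

\begin{corollary}\label{cor:window}
If $1/n\leq p<p'$ and $\eps\leq\mu(p)\leq\mu(p')\leq1-\eps$, then $\log(p'/p)\leq C/\eps^2$, where $C$ is absolute.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:split} to the ramp on $[p,p']$, with $t=1$ and $b=2/\log(p'/p)$. Then \eqref{eq:var} and \eqref{eq:tail} with $k=0$ give $\eps^2\leq C(b^2+b)$.
\end{proof}

Up to the end of Lemma~\ref{lem:conc}, we fix $\delta\in(0,1)$, assume that $n$ is large and $p\geq n^{-3}$, and let $g$ be the ramp on $[p,(1+\delta)p]$. By \eqref{eq:B}, $B\leq C\kappa(p)$. We call $p$ \emph{dense} if $np\geq100^{-d}$ and \emph{sparse} otherwise, and we set
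$$m=\begin{cases}1,&\text{if $p$ is dense},\\ \log n/\log(1/(np)),&\text{if $p$ is sparse}.\end{cases}$$
Note that $1/2\leq m\leq\log n$.

\begin{lemma}\label{lem:regimes}
If $p$ is dense, then for every fixed $\gamma>0$ the ramp has a $(\gamma,V)$-splitting with $V$ depending only on $\gamma$ and $\delta$. If $p$ is sparse, it has a $(0,Cm^{1/3})$-splitting.
\end{lemma}

\begin{proof}
If $p$ is dense, then $\kappa(p)\leq C\kappa(1/n)$. This follows from monotonicity when $p\geq1/n$ and from \eqref{eq:ratio} otherwise. So we may apply Lemma~\ref{lem:split} with a large constant $t$.

Let $p$ be sparse, and consider the union of the caps of radius $\theta'$ around $x_2,\dots,x_n$. By \eqref{eq:doubling}, two given caps meet with probability $q\leq2^{d+1}p$, and sparseness gives $enq\leq\sqrt{np}$. Let $l=\lceil6m\rceil+1\leq10m$. Counting spanning trees, the probability that some $l$ caps have a connected union is at most
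$$\binom nl l^{l-2}q^{l-1}\leq en(enq)^{l-1}\leq en(np)^{3m}=en^{-2}.$$
Outside this event, every component of the union has measure at most $20mp\leq1/2$.

Let $w(y)=g(y,x_2,\dots,x_n)$, and let $w_0$ be the value of the integral expression in \eqref{eq:ramp} when all edges at vertex $1$ are deleted. Then $w-w_0$ is non-negative and vanishes outside the union. Applying \eqref{eq:cheeger} to its restriction to each component, we get $\int(w-w_0)\,d\sigma\leq\kappa(20mp)^{-1}\int|\nabla w|\,d\sigma$. Hence, by \eqref{eq:ratio},
$$\sum_i\|g-\Ex_ig\|_1\leq\frac{2B}{\kappa(20mp)}+\frac en\leq Cm^{1/3},$$
and we may take $u_i=0$.
\end{proof}

\subsection{Small and large values of the components}

Given $k$ and $\eta$, we set
$$w_S=g_S\one\{|g_S|>\eta\}\quad\text{if }1\leq|S|\leq k,\qquad w_S=0\quad\text{otherwise}.$$
Then
\begin{equation}\label{eq:pyth}
\Var(g)=\sum_S\|w_S\|_2^2+\sum_{S\neq\emptyset}\|g_S-w_S\|_2^2.
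\end{equation}
The next proof is Bourgain's argument~\cite{Bou}, in the form given in~\cite[Section 10.5]{OD}, with a splitting in place of a bound on the total influence.

\begin{lemma}\label{lem:bourgain}
Fix $\eps>0$. There are $k=\lceil Cm^{1/3}\rceil$ and $\eta=e^{-Ck^2}$, with constants depending only on $\delta$ and $\eps$, such that $\sum_{S\neq\emptyset}\|g_S-w_S\|_2^2\leq\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regimes} and \eqref{eq:tail}, we can choose $k$ of the stated form so that the sets with $|S|>k$ contribute at most $\eps/5$. Next take an $(\eps/(10k),V)$-splitting with $V\leq Ck$. Lemma~\ref{lem:regimes} provides one, because $k$ is a constant in the dense case and $\gamma=0$ in the sparse case. For a parameter $\tau>0$, define
$$Q_i=\sum_{S\ni i,\ |S|\leq k}(v_i)_S^2,\qquad J=\{i:Q_i>\tau\}.$$
Thus $J$ is a random set with $\Ex|J|\leq V/\tau$.

If $S\not\subseteq J$, choose $i\in S\setminus J$ and use $g_S^2\leq2(u_i)_S^2+2(v_i)_S^2$. By \eqref{eq:square} with $q=4/3$, we have $\Ex Q_i^{2/3}\leq C^k\|v_i\|_1$. Therefore
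$$\Ex\sum_{|S|\leq k,\ S\not\subseteq J}g_S^2\leq\frac\eps5+2\sum_i\Ex\big[Q_i\one\{Q_i\leq\tau\}\big]\leq\frac\eps5+2\tau^{1/3}C^kV.$$
This is at most $2\eps/5$ for a suitable $\tau=e^{-Ck}$.

Next, the Cauchy--Schwarz inequality, Markov's inequality and \eqref{eq:square} with $q=4$ give
$$\Ex\Big[\one\{|J|>N\}\sum_{|S|\leq k}g_S^2\Big]\leq C^k\Big(\frac{V}{\tau N}\Big)^{1/2}.$$
This is at most $\eps/5$ for a suitable $N=e^{Ck}$.

Finally, if $|J|\leq N$, there are at most $(N+1)^k$ sets $S\subseteq J$ with $1\leq|S|\leq k$, and each has $(g_S-w_S)^2\leq\eta^2$. They contribute at most $\eps/5$ for a suitable $\eta=e^{-Ck^2}$.
\end{proof}

The functions $w_S$ are supported on very small sets. In some regimes the gradient bound does not allow such sets to carry any weight.

\begin{lemma}\label{lem:conc}
We have $\Var(g)\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $m\to\infty$;
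\item[(b)] $p$ is dense and $d=o(\log n)$;
\item[(c)] $p=n^{-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$ and take $k,\eta$ from Lemma~\ref{lem:bourgain}. By \eqref{eq:pyth}, it suffices to show that $\sum_S\|w_S\|_2^2\to0$. Since $k=O((\log n)^{1/3})$, we have $\eta^{-2}k^k\leq n^{1/4}$ for large $n$. Put
$$s=n^{-1-3/(4k)},\qquad s'=n^{-1-1/(2k)}.$$

By invariance under isometries, $g_S=0$ when $|S|=1$. Let $S=[j]$ with $2\leq j\leq k$, and let $Z=\{|g_S|>\eta\}$. Symmetry gives $\|g_S\|_2^2\leq1/\binom nj$, so
$$\Pr[Z]\leq\eta^{-2}(j/n)^j\leq n^{-j+1/4}\leq s^{j-1}.$$
Let $q_i=\Pr[Z\mid x_1,\dots,x_i]$. As $Z$ is invariant under isometries, $q_1=\Pr[Z]$. On $Z$ we have $q_j=1$, and almost surely all $q_i$ are positive there. So, up to a null set, $Z$ is covered by the sets
$$Z_i=\{q_i\geq q_{i-1}/s>0\},\qquad2\leq i\leq j.$$
By Markov's inequality, every fibre of $Z_i$ in the variable $x_i$ has measure at most $s$. We apply Lemma~\ref{lem:smallset} on these fibres and then sum over $i$ and over all sets $S$. For each $i$, the vector-valued functions $\nabla_ig_S$ with $S\ni i$ are orthogonal and add up to $\nabla_ig$. Hence
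$$\sum_S\|w_S\|_2^2\leq2kn^{-1/(4k)}+\frac{8}{\kappa(s')^2}\sum_i\|\nabla_ig\|_2^2\leq o(1)+\frac{C\kappa(p)^2}{\kappa(s')^2}.$$

It remains to see that $\kappa(s')/\kappa(p)\to\infty$. We may replace $p$ by $\min\{p,1/2\}$ and use the lower bound in \eqref{eq:ratio}. In case (a), let $D=\log(1/(np))$. Then $D\geq d$ and $\log n=mD$, so
$$\Big(\frac{p}{s'}\Big)^{2/d}=\exp\Big(\frac{2D}{d}\Big(\frac{m}{2k}-1\Big)\Big)\to\infty.$$
In cases (b) and (c), $k$ is a constant. In case (b) we have $(p/s')^{2/d}\geq100^{-2}n^{1/(kd)}\to\infty$, and in case (c) we have $\log s'/\log p\to\infty$.
\end{proof}

\subsection{Local events}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $p<n^{-3}$, then $\mu(p)\leq1/n$ and the empty event will do. Otherwise, let $g$ be the ramp on $[p,(1+\delta)p]$. It equals $\one\{G(n,d,p)\in\A\}$ outside an event of probability $\mu((1+\delta)p)-\mu(p)$. By Markov's inequality, it suffices to find a sum $P=\sum_{|S|\leq k}h_{|S|}(x_S)$, as in the definition of a local event, with $\|g-P\|_2^2\leq\eps/4$.

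By Lemma~\ref{lem:conc}(a), there is $m_0=m_0(\delta,\eps)$ such that the constant $P=\Ex g$ works whenever $m\geq m_0$. So assume that $m<m_0$, and apply Lemma~\ref{lem:bourgain} with $\eps_1=\eps/16$. Then $k$ and $1/\eta$ are bounded in terms of $\delta$ and $\eps$.

The functions $w_S$ need not be orthogonal. As in~\cite{Hat}, we correct this by projecting them. For a function $y$ of $x_S$, let $\widetilde y=\prod_{i\in S}(I-\Ex_i)y$. Then $\|\widetilde y\|_2\leq\|y\|_2$, and projections belonging to different sets are orthogonal. Also, $\widetilde y-y$ is a sum of $2^{|S|}-1$ functions, each of which depends on a proper subset of $S$ and has $L^1$ norm at most $\|y\|_1$.

We begin with $P=\Ex g+\sum_S\widetilde w_S$. Since $\widetilde g_S=g_S$, we have $\|g-P\|_2^2\leq\eps_1$. Moreover, $\sum_S\|w_S\|_1\leq\sum_S\|g_S\|_2^2/\eta\leq1/\eta$. Expanding the projections, we can write
$$P=\Ex g+\sum_{|S|\leq k}y_S(x_S),\qquad\sum_S\|y_S\|_1\leq2^k/\eta.$$
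Let $W=2^{k(k+1)}/\eta$ and $\eta_*=\eps_1/(kW)$. For $j=k,k-1,\dots,1$ in turn, do the following. For each $S$ of size $j$, let $z_S=y_S\one\{|y_S|\leq\eta_*\}$, subtract $\widetilde z_S$ from $P$, and collect terms. This replaces $y_S$ by $y_S-z_S$ and otherwise changes only terms indexed by smaller sets.

Each round multiplies $\sum_S\|y_S\|_1$ by at most $2^k$, so this sum never exceeds $W$. The subtracted functions are orthogonal, and their squared norms add up to at most $k\eta_*W=\eps_1$. So at the end $\|g-P\|_2^2\leq4\eps_1=\eps/4$. Every non-zero value of a final term $y_S$ with $S\neq\emptyset$ exceeds $\eta_*$ in absolute value. Hence the expected number of non-zero terms is at most $M=1+W/\eta_*$. All steps respect permutations and isometries, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:booster}]
As $\mu(p)\geq\eps$, we have $p\geq n^{-3}$. Let $g$ be the ramp on $[p,(1+\eps)p]$. By \eqref{eq:var}, $\Var(g)\geq\eps^2$, so $m$ is bounded by Lemma~\ref{lem:conc}(a). Lemma~\ref{lem:bourgain} and \eqref{eq:pyth} give $k$ and $1/\eta$, bounded in terms of $\eps$, with
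\begin{equation}\label{eq:weight}
\sum_S\|w_S\|_2^2\geq\eps^2/2.
\end{equation}
Let $\mathcal{B}$ be the event that some $w_S$ is non-zero. By the Cauchy--Schwarz inequality and \eqref{eq:square}, the sum in \eqref{eq:weight} is at most $C^k\Pr[\mathcal{B}]^{1/2}$. So $\Pr[\mathcal{B}]\geq c$.

On $\mathcal{B}$ there is a set $T$ with $|T|\leq k$ and $|\Ex[g\mid x_T]-\Ex g|\geq2^{-k}\eta$. By \eqref{eq:ramp}, the inequality
$$\big|\Pr[G_\vartheta\in\A\mid x_T]-\Pr[G_\vartheta\in\A]\big|\geq2^{-k-1}\eta$$
then holds for at least a fraction $2^{-k-1}\eta$ of the radii $\vartheta\in[\theta,\theta']$. By Fubini's theorem, there is one radius for which such a set $T$ exists with probability at least $2^{-k-1}\eta\Pr[\mathcal{B}]$.
\end{proof}

\section{The location of coarse thresholds}\label{sec:location}

This section contains the proof of Theorem~\ref{thm:exponents}. Fix $\eps$ as in \eqref{eq:coarse} and let $g$ be the ramp on $[p,(1+\eps)p]$, so that $\Var(g)\geq\eps^2$. Since $\mu(p)\leq n^2p$, we have $\alpha\leq2$. By Lemma~\ref{lem:conc}(c), $\alpha>0$. The last sentence of the theorem follows from the rest by passing to a subsequence along which $\log p_c/\log n$ converges.

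\subsection{The low-dimensional regime $d\ll\log n$}

Suppose that $\alpha\leq1$. Along a subsequence, either $p$ is dense, or $p$ is sparse and $m\to\infty$. Both cases contradict Lemma~\ref{lem:conc}. It remains to exclude that
$$\frac{1}{j+1}<\alpha-1<\frac1j$$
for an integer $j\geq1$. In this case $np\to0$, and $\theta\to0$ by Lemma~\ref{lem:caps}. Let $\Lambda=(1+\eps)^{1/d}$, so that $F(\Lambda\theta)\leq(1+\eps)p$. As $n^{j+2}p^{j+1}\to0$, a.a.s.\ no component of $G_\theta$ has more than $j+1$ vertices.

Fix $2\leq i\leq j+1$. Let $\mathcal{F}$ be a non-empty family of connected graphs on $i$ vertices that is closed under isomorphism and the addition of edges. Let $q(\vartheta)$ be the probability that $i$ given points induce a member of $\mathcal{F}$ in $G_\vartheta$. Since $\mathcal{F}$ contains the complete graph, $q(\theta)\geq F(\theta/2)^{i-1}\geq(2^{-d}p)^{i-1}$. Hence $n^iq(\theta)\to\infty$.

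For $\vartheta\in\{\theta,\Lambda\theta\}$, let $Y$ count the $i$-sets that induce a member of $\mathcal{F}$ in $G_\vartheta$. Given the points of one such set, $l$ further given points are all connected to it through each other with probability $O(p^l)$. So $\Var(Y)\leq(1+O(np))\Ex Y$, and the expected number of these sets that are not components is $O(np)\Ex Y$. Thus a.a.s.\ the number of components in $\mathcal{F}$ is $(1+o(1))\binom niq(\vartheta)$.

Now fix the first point of an $i$-set, and consider the map that multiplies geodesic distances from it by $\Lambda$ and keeps directions. On the cap of radius $j\theta$ this map is injective and $\Lambda$-Lipschitz. At distance $r$ its Jacobian is $\Lambda(\sin\Lambda r/\sin r)^{d-1}\geq\Lambda^{d/2}$, as $r$ is small. Applying it to the other $i-1$ points gives
$$q(\Lambda\theta)\geq\sqrt{1+\eps}\;q(\theta).$$

Let $G'$ be an independent copy of $G_{\Lambda\theta}$. We have shown that a.a.s., for each of the finitely many families $\mathcal{F}$, the graph $G'$ has more components in $\mathcal{F}$ than $G_\theta$ has. By Hall's theorem, the non-trivial components of $G_\theta$ then embed in distinct components of $G'$. So $G_\theta$ is isomorphic to a subgraph of $G'$. This gives $\mu(p)(1-\mu((1+\eps)p))\to0$, which contradicts \eqref{eq:coarse} and proves part~1.

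\subsection{The high-dimensional regime $d\gg\log n$}

Put $L=\sqrt{\log n}$ and $\nu=L/\sqrt d$, so that $\nu\to0$. The shape of a configuration of $j$ points is described by the vector $\gamma=(\gamma_{ab})_{a<b}$, where $\gamma_{ab}=\sqrt d\,\langle x_a,x_b\rangle$. We write $|\gamma|$ for its Euclidean norm.

\begin{lemma}\label{lem:gram}
Fix $j$ and let $d/\log n\to\infty$. The density $f$ of $\gamma$ is log-concave and at most $Ce^{-c|\gamma|^2}$. Uniformly for $|\gamma|=O(L)$,
$$\log f(\gamma)=-|\gamma|^2/2+o(L^2),\qquad\nabla\log f(\gamma)=-\gamma+o(L).$$
Moreover, if $H$ is a graph on $[j]$ with $e(H)$ edges, then the function
$$y\mapsto\frac{1}{\log n}\log\Pr[\gamma_{ab}\geq yL\text{ for all }ab\in E(H)]$$
converges to $-e(H)y^2/2$ together with its derivative, locally uniformly on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Gram matrix of the $j$ points. The density $f$ is proportional to $(\det\Gamma)^{(d-j)/2}$ on the convex set where $\Gamma$ is positive definite~\cite[Section 5.1]{Mui}. So it is log-concave. Since $\det\Gamma\leq1-\gamma_{ab}^2/d$ for all $a<b$, we have $(\det\Gamma)^{(d-j)/2}\leq e^{-c|\gamma|^2}$. By dominated convergence, the normalising constant tends to that of the standard Gaussian distribution. The two expansions follow from
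$$\log\det\Gamma=-|\gamma|^2/d+O(\nu^3),\qquad(\Gamma^{-1})_{ab}=-\gamma_{ab}/\sqrt d+O(\nu^2).$$
Integrating $f$ gives the convergence of the last function. That function is concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{Pre}. Hence its derivative converges as well.
\end{proof}

Let $y=\sqrt{2\alpha}$. By the lemma, both ends of the interval $[\sqrt d\cos\theta',\sqrt d\cos\theta]$ are $(y+o(1))L$. Let $\chi$ map a real number to the nearest point of this interval.

Here $p$ is dense, so \eqref{eq:weight} holds with constant $k$ and $\eta$. Since $|g_S|\leq2^{|S|}$, along a subsequence there is a fixed $j\in[2,k]$ with $\Pr[|g_{[j]}|>\eta]\geq cn^{-j}$. Write $g_{[j]}=w(\gamma)$, and set $Z=\{|w|>\eta\}$ and $Z'=\{|w|>\eta/2\}$. As $\|w\|_2^2\leq1/\binom nj$, we have
\begin{equation}\label{eq:ZZ}
cn^{-j}\leq\Pr[Z]\leq\Pr[Z']\leq Cn^{-j}.
\end{equation}
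The next claim says that $w$ is far less sensitive to an inner product that is away from the connection threshold than to one that is near it.

\begin{claim}\label{clm:sens}
Uniformly for $|\gamma|,|\gamma'|=O(L)$,
$$|w(\gamma)-w(\gamma')|\leq CL\Big(\max_{a<b}|\chi(\gamma_{ab})-\chi(\gamma'_{ab})|+\nu|\gamma-\gamma'|\Big)+o(1).$$
\end{claim}

\begin{proof}
The ramp is a function of
$$\chi(\sqrt d\cos\Theta)=\max_{H\in\A}\min_{ab\in E(H)}\chi\big(\sqrt d\langle x_a,x_b\rangle\big).$$
This function has Lipschitz constant $O(L)$, because $1/(\theta'-\theta)=O(\kappa(p))=O(\sqrt dL)$ by Lemma~\ref{lem:caps}.

Realise $\gamma$ and $\gamma'$ by the columns $x_a$ and $x'_a$ of $\Gamma^{1/2}$ and $\Gamma'^{1/2}$, placed in a fixed $j$-dimensional subspace. Both matrices are close to the identity, so $|x_a-x'_a|\leq C|\gamma-\gamma'|/\sqrt d$. A.a.s., $n$ independent uniform points all have projections of length $O(\nu)$ on this subspace. Their scaled inner products with $x_a$ and with $x'_a$ then differ by $O(\nu|\gamma-\gamma'|)$. This proves the stated bound for $\Ex[g\mid x_T]$, for each $T\subseteq[j]$, and hence for $w$.
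\end{proof}

Fix a small $\xi>0$. By Lemma~\ref{lem:gram}, the vectors with $|\gamma|^2>2(j+\xi)L^2$ have total probability $o(n^{-j})$, and we discard them from $Z$.

Next consider the remaining $\gamma\in Z$ that have an entry at distance at least $\xi L$ from both $0$ and $yL$. Let $\omega=\min\{\nu^{-1/2},L^{1/2}\}$, and move that entry towards $0$ by $\omega/L$. This does not change its image under $\chi$. By Claim~\ref{clm:sens}, $w$ changes by $O(\nu\omega)+o(1)=o(1)$, so the new vector lies in $Z'$. By Lemma~\ref{lem:gram}, the density increases by a factor of at least $e^{\xi\omega/2}$. For each choice of the entry and its sign, the move is a translation. So these vectors have total probability at most $j^2e^{-\xi\omega/2}\Pr[Z']=o(n^{-j})$.

By \eqref{eq:ZZ}, there is therefore some $\gamma\in Z$ with $|\gamma|^2\leq2(j+\xi)L^2$ whose entries all lie within $\xi L$ of $0$ or of $yL$. Let $l$ be the number of entries of the second kind. Then
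$$\frac{|\gamma|^2}{2L^2}=l\alpha+O(\xi).$$
By Claim~\ref{clm:sens}, a cube of side $c/L$ around $\gamma$ lies in $Z'$. Its probability is $n^{-|\gamma|^2/(2L^2)+o(1)}$, so \eqref{eq:ZZ} gives $|\gamma|^2/(2L^2)\geq j-o(1)$. Hence $|l\alpha-j|=O(\xi)$. Since $\xi$ is arbitrary and $l\leq\binom j2$, we have $l\alpha=j$ for some integer $l$. This proves part~2. \qed

\section{Coarse thresholds without small subgraphs}\label{sec:examples}

In both examples, common neighbours reveal the distance between two non-adjacent points. For $0\leq a<\pi$ and $\theta\leq\pi/2$, let $\lambda(a,\theta)$ be the measure of the intersection of two caps of radius $\theta$ whose centres are at distance $a$. Put
$$z(a,\theta)=\frac{\cos\theta}{\cos(a/2)}.$$
If the centres are $(\cos(a/2),\pm\sin(a/2),0,\dots,0)$, the intersection is the wedge
$$\{y\in\Sp:\ y_1\geq z(a,\theta)+|y_2|\tan(a/2)\}.$$
Under $\sigma$, the pair $(y_1,y_2)$ has density $\frac{d-1}{2\pi}(1-y_1^2-y_2^2)^{(d-3)/2}$ on the unit disc.

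\begin{lemma}\label{lem:wedge}
If $a'\geq a$ and $z'=z(a',\theta')\geq z=z(a,\theta)$, then
$$\lambda(a',\theta')\leq\lambda(a,\theta)\,e^{-(d-3)z(z'-z)}.$$
\end{lemma}

\begin{proof}
Decreasing $y_1$ by $z'-z$ maps the planar wedge for $(a',\theta')$ into the one for $(a,\theta)$. It increases $1-y_1^2-y_2^2$ by at least $2z(z'-z)$, and so increases its logarithm by at least as much.
\end{proof}

\subsection{The logarithmic regime}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Here the constants may depend on $\rho$. Define $a$ by $F(\pi-a)=n^{-2}$, so that two given points are at distance at least $a$ with probability $n^{-2}$. Then $a>\pi/2$, and $\sin a\to e^{-2/\rho}$ by Lemma~\ref{lem:caps}. By continuity, there is $b\in(a/2,\pi/2)$ with $\lambda(a,b)=1/n$.

The wedge is contained in the cap $\{y_1\geq z(a,b)\}$. Its opening angle is bounded below, so it contains discs of radius $cr$ within distance $r$ of its apex. Hence $\lambda(a,b)^{2/d}=1-z(a,b)^2+o(1)$, and so $1-z(a,b)^2\to e^{-2/\rho}$. Therefore
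$$\cos^2b=z(a,b)^2\cos^2(a/2)\to\tfrac12\big(1-e^{-2/\rho}\big)\big(1-\sqrt{1-e^{-4/\rho}}\,\big).$$
Let $\theta_1=b+R/d$ and $\theta_2=b+(R+1)/d$, where $R$ is a large constant, and let $p=F(\theta_1)$. By Lemma~\ref{lem:caps}, $p=n^{-\alpha(\rho)+o(1)}$ and $F(\theta_2)\geq(1+c)p$. Call a pair of vertices \emph{bad} if they are not adjacent and have no common neighbour.

We first show that $\mu(p)\geq1/4$. The probability that some pair is at distance more than $a$ is at most $1/2$. For an integer $u\geq0$, a given pair has distance $a'\in[a-(u+1)/d,a-u/d]$ with probability at most $n^{-2}e^{C(u+1)}$, since $\kappa(n^{-2})\leq Cd$. For such $a'$ we have $z(a,b)-z(a',\theta_1)\geq c(u+R)/d$ and $z(a',\theta_1)\geq c$, with $c$ independent of $R$. Lemma~\ref{lem:wedge} gives $n\lambda(a',\theta_1)\geq e^{c(u+R)}$. So the expected number of bad pairs of $G_{\theta_1}$ at distance at most $a$ is at most
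$$\sum_{u\geq0}e^{C(u+1)}\exp\big(-e^{c(u+R)}/2\big).$$
We fix $R$ so large that this is at most $1/4$.

Now let $q=F(\vartheta)$ with $\vartheta\in[\theta_1,\theta_2]$, and let $\mathcal{D}$ be the event that $G_\vartheta$ has diameter at most two. By Lemma~\ref{lem:wedge}, there is a constant $R^*$ such that $a^*=a+R^*/d$ satisfies $n\lambda(a^*,\theta_2)\leq1/100$. Let $N$ count the pairs at distance at least $a^*$. Then $\Ex N\geq c$. The corresponding indicators are pairwise independent, so $\Ex N^2\leq\Ex N+(\Ex N)^2$. Let $Q$ be the probability measure with density $N/\Ex N$. By the Cauchy--Schwarz inequality, every event $\mathcal{E}$ satisfies
\begin{equation}\label{eq:bias}
\Pr[\mathcal{E}]\geq c\,Q(\mathcal{E})^2.
\end{equation}
A sample from $Q$ is obtained by choosing a uniform pair of vertices and resampling their points, conditioned to be at distance at least $a^*$. This pair is bad with probability at least $99/100$. So \eqref{eq:bias} gives $\mu(q)\leq1-c$, and \eqref{eq:coarse} holds for a small constant $\eps$.

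For part~1, let $\mathcal{C}$ be the event that $G_\vartheta$ contains a member of $\mathcal{H}$. If $\Pr[\mathcal{C}]\leq1/8$, then $\Pr[\mathcal{D}\setminus\mathcal{C}]\geq1/8$. Otherwise, note that the resampled pair meets a given copy with probability at most $2k/n$. Hence $Q(\mathcal{C}\setminus\mathcal{D})\geq1/10$ for large $n$. Now \eqref{eq:bias} bounds $\Pr[\mathcal{C}\setminus\mathcal{D}]$ below by a constant that does not depend on $k$.

For part~2, let $\mathcal{D}^-$ be the event that the graph induced on $\{k+1,\dots,n\}$ has diameter at most two. If $\mathcal{D}$ fails, a uniformly chosen bad pair avoids $[k]$ with probability at least $1-2k/n$, and then $\mathcal{D}^-$ fails. So $\Pr[\mathcal{D}^-]\leq\mu(q)+2k/n$. If $\mathcal{D}^-$ fails, let $i$ be the smallest vertex in a bad pair of the induced graph. Conditional on this failure, $x_i$ is uniform, by invariance under isometries. For $\mathcal{D}$ to hold, $i$ must be adjacent to a vertex of $[k]$. Thus, wherever $x_1,\dots,x_k$ lie,
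$$\Pr[\mathcal{D}\mid x_1,\dots,x_k]\leq\Pr[\mathcal{D}^-]+kq\leq\mu(q)+o(1).\qedhere$$
\end{proof}

\subsection{The range $\log n\ll d\ll\log^2n$}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Fix an integer $r\geq8$. Choose $p=p_r=F(\theta)$ so that the expected number of copies of $K_6$ on $\lfloor n/2\rfloor$ given vertices is $2r$, and let $p'=1.04p=F(\theta')$. By Lemma~\ref{lem:gram}, $p=n^{-2/5+o(1)}$ and $d\cos^2\theta=(4/5+o(1))\log n$. The convergence of derivatives in that lemma has three further consequences:
\begin{enumerate}
\item[(i)] $\cos\theta'/\cos\theta=1-O(1/\log n)$;
\item[(ii)] the expected number of copies of $K_6$ in $G_{\theta'}$ is $(1.04^{15}+o(1))\,128r\leq256r$;
\item[(iii)] $p_r/p_{r'}\to(r/r')^{1/15}$ for fixed $r$ and $r'$.
\end{enumerate}

Let $\Phi$ be the standard normal distribution function. For $i=1,2$, define $\zeta_i$ by $1-\Phi(\zeta_i)=i\cdot10^{-7}r^{-2}$, and let $a_i=\arccos(\zeta_i/\sqrt d)$. Thus $\zeta_1>\zeta_2>0$ and $a_1<a_2<\pi/2$. Put $\lambda_1=\lambda(a_1,\theta)$. Let $\A_r$ be the property of containing two disjoint copies of $K_6$ such that some vertex of the first and some vertex of the second have at least $n\lambda_1/2$ common neighbours.

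By Lemma~\ref{lem:wedge} and the formula for the density of two coordinates,
$$\lambda_1\geq\lambda(\pi/2,\theta)=\sigma(y_1\geq\cos\theta,\ y_2\geq\cos\theta)=n^{-4/5+o(1)}.$$
Since $\sqrt d=o(\log n)$, statement (i) gives
$$\frac{z(a_2,\theta')}{z(a_1,\theta)}=1+\frac{\zeta_1-\zeta_2+o(1)}{2\sqrt d}.$$
So Lemma~\ref{lem:wedge} yields $\lambda(a_2,\theta')\leq\lambda_1\exp(-c\log n/\sqrt d)=o(\lambda_1)$, where $c$ depends on $r$. By the Chernoff bound and a union bound over pairs, a.a.s.\ both of the following hold. Every pair at distance at most $a_1$ has at least $n\lambda_1/2$ common neighbours in $G_\theta$. No pair at distance at least $a_2$ has that many in $G_{\theta'}$.

Given that two disjoint sets span cliques, a specified point of the first and a specified point of the second are independent and uniform. So (ii) and a first moment bound show that, for large $n$,
$$\Pr[G_{\theta'}\in\A_r]\leq(6\cdot256r)^2(1-\Phi(\zeta_2))+o(1)\leq1/2.$$

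For a lower bound, take two disjoint sets of $\lfloor n/2\rfloor$ vertices. By Lemma~\ref{lem:gram}, for $1\leq l\leq5$ the expected number of pairs of copies of $K_6$ in $G_\theta$ that share exactly $l$ vertices is $n^{-l(6-l)/5+o(1)}=o(1)$. Hence the copies are a.a.s.\ disjoint, and their number in either set has variance at most $2r+o(1)$. By Chebyshev's inequality, with probability at least $(1-2/r)^2-o(1)\geq1/2$, each set has at least $r$ vertices that lie in copies of $K_6$ inside it. Select the $r$ smallest such vertices in each set.

A.a.s.\ all inner products between distinct points are $o(1)$, so both selected $r$-tuples are nearly orthonormal. Applying an independent uniform orthogonal map to all points of the second set changes neither the distribution nor the selection. The entries of a fixed $r\times r$ block of such a map, multiplied by $\sqrt d$, converge to independent standard normal variables. So the same is true of the $r^2$ scaled inner products between the two tuples. Thus, for large $n$,
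$$\Pr[G_\theta\in\A_r]\geq\tfrac12\big(1-\Phi(\zeta_1)^{r^2}\big)-o(1)\geq10^{-8}.$$
We conclude that $\A_r$ satisfies \eqref{eq:coarse} at $p_r$ with $\eps=10^{-8}$, whatever the value of $r$.

It remains to choose $r$. Fix $k\geq3$, and let $H$ be a graph with at most $k$ vertices and at least one edge. By Corollary~\ref{cor:window}, the values of $\log q$ with $q\geq1/n$ and
$$1/k\leq\Pr[H\subseteq G(n,d,q)]\leq1-1/k$$
form an interval of length at most $Ck^2$. There are boundedly many such $H$. By (iii), there is a finite set of values of $r$, depending only on $k$, with the following feature: for every large $n$, one of these values makes $[\log(p_r/k),\log(kp_r)]$ disjoint from all those intervals. We take the corresponding $\A_r$ and $p_r$, and let $k$ tend to infinity sufficiently slowly with $n$.
\end{proof}

\section{Conclusions - Open Questions}

We have shown that, in every dimension $d=d(n)\geq3$, a coarse threshold of the spherical random geometric graph is caused by boundedly many rare configurations of boundedly many points. Friedgut's rule that coarse thresholds lie at rational powers of $n$ survives, up to a factor $n^{o(1)}$, when $d/\log n$ tends to zero or to infinity. It fails when $d$ is proportional to $\log n$. The relevant configurations need not be visible as small subgraphs, and they may act only as obstructions.

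Several questions are left open by these proofs. Theorem~\ref{thm:structure} gives a necessary condition for coarseness, and we have not determined which local events arise from graph properties. Which exponents of coarse thresholds are possible when $d/\log n$ tends to a given constant? For $d\gg\log n$, can the configuration in Theorem~\ref{thm:booster} always be chosen to increase the probability of the property? Finally, the sphere enters Lemma~\ref{lem:split} only through its isoperimetric profile. For which other spaces of growing dimension does the same picture hold?

\end{document}
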